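\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\setlist[enumerate]{nosep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\QK}{\mathcal{QK}}
\newcommand{\wnabla}{\widetilde\nabla}
\newcommand{\wR}{\widetilde R}
\newcommand{\CH}{\C\mathrm H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator*{\Cyc}{\mathfrak S}

\title{Rigidity of homogeneous $\epsilon$-K\"ahler and
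$\epsilon$-quaternion K\"ahler structures beyond linear type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Luj\'an and Swann proved that a non-degenerate homogeneous structure
  of linear type forces a pseudo- or para-K\"ahler manifold, or a
  pseudo- or para-quaternion K\"ahler manifold, to be a space form.  We
  pass from linear type to classes whose dimension grows cubically.
  In the K\"ahler cases only the highest weight component of the
  structure is required to vanish.  The manifold is then locally the
  product of a non-flat space form and a symmetric space, and the
  structure is determined explicitly.  In the quaternionic cases every
  non-degenerate structure in $\QK_{3+4}$ or $\QK_{3+5}$ lies in
  $\QK_3$, so the quaternion sectional curvature is constant.  Models
  on real Grassmannians show where rigidity stops.
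\end{abstract}

\noindent\emph{MSC2020:} Primary 53C30, Secondary 53C26, 53C50, 53C55.

\noindent\emph{Key words and phrases:} homogeneous structure, parallel
torsion, pseudo-K\"ahler, para-K\"ahler, quaternion K\"ahler.

\tableofcontents

\section{Introduction}

The theorem of Ambrose and Singer \cite{AS} encodes homogeneity in a
tensor $S$ such that the connection $\wnabla=\nabla-S$ makes the metric,
the curvature and $S$ itself parallel.  For indefinite metrics the same
equations describe reductive homogeneous spaces \cite{GO}.  Decomposing
$S$ under the structure group sorts these homogeneous structures into
classes \cite{TV,AG,Fin,CGS,BGO}, and one asks which classes determine
the geometry.  The smallest classes, those of \emph{linear type}, are
parametrized by a few vector fields.  The remaining irreducible summands
have dimension cubic in $\dim M$.

For definite metrics, linear type leads to real, complex and quaternionic
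hyperbolic space \cite{TV,GMM,CGS}.  Luj\'an and Swann \cite{LS} extended
the last two results to all signatures and to the para-geometries,
assuming that the defining vector field $\xi$ is not null.  Null $\xi$ is
the subject of \cite{CL}.  Without a complex or quaternionic structure
one can go further and allow a totally skew-symmetric component in $S$.
This was done by Meessen \cite{Mee} for Lorentzian homogeneous structures,
and by Moroianu and Pilca \cite{MP} and Ernst and Galaev \cite{EG} for
connections that merely have parallel torsion.  We borrow from \cite{MP}
the term \emph{twistor-free} and the idea of using only $\wnabla S=0$.  In
the K\"ahler and quaternion K\"ahler settings, the results we know beyond
linear type start from a given space and compute its structures; see
\cite{CC} for $\CH^n$, and \cite{CGS,CGO}.

Here we prove rigidity theorems for classes of cubic dimension in all four
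geometries of \cite{LS}.  In the pseudo- and para-K\"ahler cases we treat
all $S$ with
\[
  S_XX+\e S_{JX}JX\in\Span\{X,JX\}\qquad\text{for every }X,
\]
where $J^2=\e$.  In dimension $2n$ this class has rank $n^2(n-1)+2n$,
against $4n$ for linear type.  Theorem~\ref{thm:K} classifies its
non-degenerate members.  The manifold is locally a non-flat space form
times a symmetric space, and $S$ is given by one formula.  The K\"ahler
theorem of \cite{LS} is a special case.  In the quaternionic cases,
Theorem~\ref{thm:Q} shows that a non-degenerate structure in $\QK_{3+4}$
or $\QK_{3+5}$ lies in $\QK_3$; constancy of the curvature then follows
from \cite{LS}.  Neither the K\"ahler splitting nor the reduction to
$\QK_3$ uses $\wnabla R=0$.  As far as we know, both theorems are new even
for definite metrics.

Sections~\ref{sec:pre} and~\ref{sec:class} set up the notation and the
classes.  Section~\ref{sec:main} contains the two theorems.  In
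Section~\ref{sec:models} we construct models showing that the K\"ahler
class is maximal.  They also show, for $\dim M\ne16$, that rigidity fails
in every other quaternionic class containing $\QK_3$ and not of linear
type, except possibly $\QK_{2+3+4}$ and $\QK_{2+3+5}$.  We do not decide
those two.  The section ends with the complete case.

\section{Preliminaries}\label{sec:pre}

Manifolds are connected, $\nabla$ is the Levi-Civita connection, and
$R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.  We write $V$ for the
complexified tangent space at a point and extend all tensors complex
multilinearly.

\subsection{$\e$-K\"ahler geometry}

Let $\e=\pm1$.  An \emph{$\e$-K\"ahler manifold} is a pseudo-Riemannian
manifold with a parallel skew-symmetric $J$ satisfying $J^2=\e$.  It is
pseudo-K\"ahler for $\e=-1$ and para-K\"ahler for $\e=1$.  We take
$\dim M=2n\geqslant4$.  The eigenspaces $L,L'$ of $J$ on $V$ are isotropic
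and dual to each other, and the structure algebra complexifies to
$\f{gl}(L)$.  For $x,y\in L$ and $\alpha\in L'$,
\begin{equation}\label{eq:RK}
  R_{xy}=0,\qquad R_{x\alpha}y=R_{y\alpha}x .
\end{equation}
Every statement below remains true with $L$ and $L'$ exchanged.

\subsection{$\e$-quaternion K\"ahler geometry}

As in \cite{LS}, an \emph{$\e$-quaternion K\"ahler manifold} has dimension
$4n$ and holonomy in $Sp(r,s)Sp(1)$ or $Sp(n,\mathbb R)Sp(1,\mathbb R)$.
We take $n\geqslant2$.  Then $V=E\otimes H$ and $g=\omega\otimes\omega$,
where $E$ and $H$ are complex symplectic spaces of dimensions $2n$ and
$2$.  The structure algebra complexifies to $\f{sp}(E)\oplus\f{sp}(H)$.
Put $(x\cdot y)z=\omega(y,z)x+\omega(x,z)y$.  The curvature is
\cite{Sal,AC}
\begin{equation}\label{eq:RQ}
  R_{x\otimes a,\,y\otimes b}
  =\omega(a,b)\bigl(W(x,y)+\nu\,x\cdot y\bigr)\otimes1
   +\nu\,\omega(x,y)\,1\otimes(a\cdot b),
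\end{equation}
where $\omega(W(x,y)z,z')$ is totally symmetric and $\nu$ is a non-zero
universal multiple of the scalar curvature.  Constant $\e$-quaternion
sectional curvature means $W=0$.

\subsection{Parallel and homogeneous structures}

\begin{definition}
  In either geometry, let $S$ be a one-form with values in the structure
  algebra, and put $\wnabla=\nabla-S$.  We call $S$ a \emph{parallel
  structure} if $\wnabla S=0$, and a \emph{homogeneous structure} if also
  $\wnabla R=0$.
\end{definition}

Let $\f h$ be the annihilator of $S$ in the complexified structure algebra
at a point.  A tensor is \emph{invariant} if $\f h$ annihilates it.  For a
parallel structure, the curvature $\wR$ of $\wnabla$ annihilates $S$ and
is given by
\begin{equation}\label{eq:F}
  \wR_{XY}=R_{XY}-F_{XY}\in\f h,\qquad
  F_{XY}=[S_X,S_Y]-S_{S_XY-S_YX}.
\end{equation}
In particular $R_{XY}w=F_{XY}w$ for every invariant vector $w$.  The
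algebraic type of a parallel structure is the same at all points.

\section{Classes of homogeneous structures}\label{sec:class}

\subsection{$\e$-K\"ahler structures}

Since $S_X$ is skew-symmetric and preserves $L$ and $L'$, the tensor $S$
is determined by its restrictions to $L\times L$ and $L'\times L'$.  The
first of these lies in
\[
  L^*\otimes L^*\otimes L
  =(S^2L^*\otimes L)_0\oplus(\Lambda^2L^*\otimes L)_0\oplus L^*\oplus L^*,
\]
where the subscript means trace-free.  The trace terms from $L$ and $L'$
form the \emph{linear part} of $S$.  In the notation of \cite{LS} it is
$S^\xi_XY-2g(\zeta,JX)JY$ for real vector fields $\xi,\zeta$, where
\[
  S^\xi_XY=g(X,Y)\xi-g(\xi,Y)X+\e g(X,JY)J\xi-\e g(\xi,JY)JX .
\]
On $L\times L$ the linear part is $-2g(\xi,y)x-2\e g(\zeta,x)y$.  Taking
traces over $L$, we therefore have for any $S$
\begin{equation}\label{eq:traces}
  \begin{aligned}
  \Tr(y\mapsto S_xy)&=-2g(\xi+n\e\zeta,x),\\
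  \Tr(y\mapsto S_yx)&=-2g(n\xi+\e\zeta,x).
  \end{aligned}
\end{equation}

\begin{definition}
  The structure $S$ is of \emph{linear type} if it equals its linear part.
  It is \emph{twistor-free} if its components in $(S^2L^*\otimes L)_0$ and
  $(S^2L'^*\otimes L')_0$ vanish.  It is \emph{non-degenerate} if some
  linear combination of $\xi$ and $\zeta$ is not null.
\end{definition}

The condition $g(\xi,\xi)\ne0$ of \cite{LS} implies non-degeneracy.  For
definite metrics the twistor-free class is
$\mathcal K_1\oplus\mathcal K_2\oplus\mathcal K_4$ in the numbering of
\cite{AG}, and non-degeneracy means $S\notin\mathcal K_1$.

Being twistor-free is equivalent to $S_xx\in\C x$ for all $x\in L\cup L'$,
which is the condition in the Introduction.  In that case
\begin{equation}\label{eq:muP}
  S_xy=\mu(x)y+P(x,y)\qquad(x,y\in L),
\end{equation}
with $\mu$ linear and $P$ skew-symmetric.  There are corresponding $\mu'$
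and $P'$ on $L'$, and all four tensors are invariant.  Put
\[
  \chi=\xi+\e\zeta,\qquad -2\chi=v+v'\in L\oplus L',\qquad
  c=g(v,v')=2g(\chi,\chi).
\]
Adding the equations \eqref{eq:traces} gives $\mu=g(v',\cdot)$, and
similarly $\mu'=g(v,\cdot)$.

\subsection{$\e$-quaternion K\"ahler structures}

Write $S_{x\otimes a}=A^a_x\otimes1+1\otimes B^a_x$ with
$A^a_x\in\f{sp}(E)$ and $B^a_x\in\f{sp}(H)$.  There are five irreducible
classes \cite{Fin,CGS,BGO,LS}, and we write $\QK_{i+j}$ for
$\QK_i\oplus\QK_j$.  The tensor $B$ lies in
$\QK_1\oplus\QK_2=EH\oplus ES^3H$.  The tensor $A$ lies in
\[
  \QK_3\oplus\QK_4\oplus\QK_5=EH\oplus KH\oplus S^3EH,
\]
where $E\otimes S^2E=E\oplus K\oplus S^3E$.  Here $\QK_5$ is the summand
on which the cyclic sum of $g(S_XY,Z)$ vanishes; it is $S^3EH$ because
$\Lambda^3H=0$.  Linear type means $\QK_{1+2+3}$, of rank $16n$.  The ranks
of $\QK_4$ and $\QK_5$ are $\frac{16}3n(n^2-1)$ and
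$\frac43n(n+1)(2n+1)$.

The form $\omega(A^a_xy,z)$ is symmetric in $y$ and $z$.  Define
$\tau_a\in E$ by
\[
  \Tr(x\mapsto A^a_xy)=(2n+1)\,\omega(\tau_a,y).
\]
The $\QK_3$-component of $S$ is $\omega(\tau_a,y)x+\omega(x,y)\tau_a$.
Thus $S\in\QK_{3+4}$ if and only if $B=0$ and
\begin{equation}\label{eq:34}
  \Cyc_{xyz}\omega(A^a_xy,z)=0 .
\end{equation}
Likewise $S\in\QK_{3+5}$ if and only if $B=0$ and
\begin{equation}\label{eq:35}
  A^a_xy=C^a(x,y)+\omega(\tau_a,y)x+\omega(x,y)\tau_a
\end{equation}
with $\omega(C^a(x,y),z)$ totally symmetric.  Under $H^*\otimes E\cong V$,
the tensor $\tau$ is a non-zero constant multiple of the vector field
$\xi$ that parametrizes $\QK_3$ in \cite{LS}.

\begin{definition}
  The structure $S$ is \emph{non-degenerate} if $g(\xi,\xi)\ne0$.
  Equivalently, $\omega(\tau_h,\tau_k)\ne0$ for a basis $h,k$ of $H$.
\end{definition}

We shall quote the following result.

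\begin{theorem}[{\cite[Theorems 4.4 and 5.2]{LS}}]\label{thm:LS}
  Let $S\in\QK_{1+2+3}$ be a non-degenerate homogeneous structure on an
  $\e$-quaternion K\"ahler manifold of dimension $4n\geqslant8$.  Then
  $S\in\QK_3$, and the $\e$-quaternion sectional curvature is the constant
  $-4g(\xi,\xi)$.  If the manifold is simply-connected and complete, then
  $g$ is definite.
\end{theorem}

\section{Non-degenerate structures beyond linear type}\label{sec:main}

\subsection{$\e$-K\"ahler case}

In this subsection $S$ is a non-degenerate twistor-free parallel
structure.

\begin{lemma}\label{lem:K1}
  We have $\mu(P(x,y))=0$ and $c\ne0$.  If $u\in L$ is invariant, then
  $D=P(\cdot,u)$ satisfies $D^2=\mu(u)D$ and
  \begin{equation}\label{eq:K1}
    2DP(x,y)=P(Dx,y)+P(x,Dy)+\mu(y)Dx-\mu(x)Dy .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $\sigma=\mu\circ P$.  By \eqref{eq:RK} and \eqref{eq:F},
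  $F_{xy}\in\f h$ for $x,y\in L$.  From \eqref{eq:muP},
  \begin{multline}\label{eq:Fxy}
    -F_{xy}z=2P(P(x,y),z)+P(P(y,z),x)+P(P(z,x),y)\\
    +2\sigma(x,y)z+\mu(x)P(y,z)+\mu(y)P(z,x).
  \end{multline}
  Let $G(x,y,z)=\sigma(P(x,y),z)+\sigma(x,y)\mu(z)$.  Since $\mu$ is
  invariant, applying it to \eqref{eq:Fxy} gives
  \[
    2G(x,y,z)+G(y,z,x)+G(z,x,y)=0 .
  \]
  The cyclic sum of this equation shows that $\Cyc G=0$, and hence $G=0$.
  Taking $z=P(x,y)$ yields $\sigma(x,y)^2=0$.

  Equation \eqref{eq:K1} is now $F_{xy}u=0$.  For $y=u$ it reads
  $D^2=\mu(u)D$.

  Suppose that $\mu(u)=0$.  Then $D$ is nilpotent.  At $u$ the traces
  \eqref{eq:traces} equal $n\mu(u)-\Tr D$ and $\mu(u)+\Tr D$, so both
  vanish.  As $n\geqslant2$, we get $g(\xi,u)=g(\zeta,u)=0$.  The same holds
  for invariant vectors in $L'$ killed by $\mu'$.

  Let $Z=z+z'\in L\oplus L'$ be a non-null combination of $\xi$ and
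  $\zeta$.  Then $z$ is invariant and $g(Z,z)\ne0$, so $\mu(z)\ne0$.  This
  says that $g(Z,v')\ne0$.  Since $v'$ is invariant, it follows that
  $c=\mu'(v')\ne0$.
\end{proof}

Define $\Pi x=c^{-1}S_xv$ on $L$ and $\Pi'\alpha=c^{-1}S_\alpha v'$ on
$L'$.  With $D=P(\cdot,v)$ we have $c\Pi x=\mu(x)v+Dx$.
Lemma~\ref{lem:K1} gives $\Pi^2=\Pi$, $\Pi v=v$ and $\mu\Pi=\mu$, and
turns \eqref{eq:K1} into
\begin{equation}\label{eq:K2}
  2\Pi P(x,y)=P(\Pi x,y)+P(x,\Pi y).
\end{equation}

\begin{lemma}\label{lem:K2}
  The projection $\Pi\oplus\Pi'$ is real, self-adjoint and
  $\nabla$-parallel.  Moreover
  \begin{equation}\label{eq:Rv}
    R_{x\alpha}v=-c\bigl(\mu'(\alpha)\Pi x+g(\Pi x,\alpha)v\bigr)
    \qquad(x\in L,\ \alpha\in L').
  \end{equation}
\end{lemma}

\begin{proof}
  The projection is $X\mapsto-c^{-1}(S_X\chi+\e S_{JX}J\chi)$, so it is
  real and $\wnabla$-parallel.  Define $\Theta$ on $L$ by
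  $g(\Theta x,\alpha)=g(x,\Pi'\alpha)$.  Then $\Theta^2=\Theta$,
  $\Theta v=v$ and $\mu\Theta=\mu$.  From $\mu\circ P=0$ we get
  $S_xv'=-\mu(x)v'$.  Also $\mu(S_\alpha x)=-c\,g(\Theta x,\alpha)$.  Hence
  $R_{x\alpha}v'=F_{x\alpha}v'$ becomes
  \begin{equation}\label{eq:Rv'}
    c^{-1}R_{x\alpha}v'
    =[S_x,\Pi']\alpha+\mu(x)\Pi'\alpha+g(\Theta x,\alpha)v' .
  \end{equation}
  The inner product of the right-hand side with $y\in L$ is
  \[
    g\bigl(\alpha,\,P(x,\Theta y)-\Theta P(x,y)
      +\mu(x)\Theta y+\mu(y)\Theta x\bigr).
  \]
  By \eqref{eq:RK} this is symmetric in $x$ and $y$.  So \eqref{eq:K2} also
  holds with $\Theta$ in place of $\Pi$.  For $y=v$ that equation gives
  $2\Theta D=D\Theta+D$, and therefore
  \[
    2\Theta\Pi=\Pi\Theta+\Pi .
  \]
  Multiplying by $\Theta$ on the left, and separately on the right, we find
  $\Theta\Pi=\Theta\Pi\Theta=\Pi\Theta$.  Thus $\Theta\Pi=\Pi\Theta=\Pi$.
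  Exchanging $L$ and $L'$ and transposing gives $\Theta\Pi=\Theta$.  Hence
  $\Theta=\Pi$, which is self-adjointness.

  Let $L_1=\im\Pi$ and $L_2=\ker\Pi$.  Since $\frac12$ is not an eigenvalue
  of $\Pi$, equation \eqref{eq:K2} gives
  \begin{equation}\label{eq:Psplit}
    P(L_1,L_2)=0,\qquad P(L_i,L_i)\subset L_i .
  \end{equation}
  So $S_x$ commutes with $\Pi$ and, by transposition, with $\Pi'$.  The
  same holds for $S_\alpha$.  Therefore $\Pi\oplus\Pi'$ is
  $\nabla$-parallel.  Finally, \eqref{eq:Rv} is \eqref{eq:Rv'} with $L$ and
  $L'$ exchanged.
\end{proof}

\begin{theorem}\label{thm:K}
  Let $(M,g,J)$ be an $\e$-K\"ahler manifold of dimension $2n\geqslant4$
  with a non-degenerate twistor-free parallel structure $S$.  Put
  $\chi=\xi+\e\zeta$.
  \begin{enumerate}
  \item Locally $M$ is an $\e$-K\"ahler product $M_1\times M_2$ with
    $\dim M_1=2m$ and $1\leqslant m\leqslant n$.  The field $\chi$ is a
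    non-null vector field on $M_1$, and
    \begin{equation}\label{eq:model}
      S_XY=S^\chi_{X_1}Y_1-2\e\,g(\chi,JX)JY_2 ,
    \end{equation}
    where subscripts denote components along the factors.  Moreover
    \[
      \xi=\frac{m-1}{n-1}\,\chi,\qquad \e\zeta=\frac{n-m}{n-1}\,\chi .
    \]
  \item If $S$ is homogeneous, then $M_1$ has constant $\e$-holomorphic
    sectional curvature $-4g(\chi,\chi)$ and $M_2$ is locally symmetric.
  \end{enumerate}
  Conversely, suppose that $S^\chi$ is a homogeneous structure on $M_1$
  with $\chi$ non-null, and that $M_2$ is any locally symmetric
  $\e$-K\"ahler manifold.  Then \eqref{eq:model} is a non-degenerate
  twistor-free homogeneous structure on $M_1\times M_2$.
\end{theorem}

\begin{proof}
  (a) By Lemma~\ref{lem:K2} and the de Rham--Wu theorem \cite{Wu}, $M$ is
  locally a product.  The factors are tangent to the image and the kernel
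  of $\Pi\oplus\Pi'$.

  We compute $\wR_{vv'}$ on $L$.  There
  $S_v=c(1-\Pi)+\mu(\cdot)v$.  Transposing the analogous formula for
  $S_{v'}$ on $L'$ shows that $S_{v'}=-S_v$.  Since
  $S_vv'-S_{v'}v=c(v-v')$, we get $F_{vv'}=-2cS_v$.  By \eqref{eq:RK} and
  \eqref{eq:Rv},
  \[
    R_{vv'}y=R_{yv'}v=-c^2\Pi y-c\mu(y)v .
  \]
  Hence $\wR_{vv'}$ acts as $-c^2$ on $L_0=L_1\cap\ker\mu$ and as $2c^2$ on
  $L_2$.  Both subspaces are closed under $P$, by Lemma~\ref{lem:K1} and
  \eqref{eq:Psplit}.  A non-zero scalar is not a derivation of a non-zero
  product, and $\wR_{vv'}$ annihilates $P$.  So
  $P(L_0,L_0)=P(L_2,L_2)=0$.

  Together with $P(x,v)=cx$ for $x\in L_0$, this determines $P$.  We obtain
  \[
    S_xy=\mu(y)x\ \ (x,y\in L_1),\qquad
    S_xy=\mu(x)y\ \ (x\in L_1,\ y\in L_2),
  \]
  and $S_x=0$ for $x\in L_2$.  These formulas and their analogues on $L'$
  are \eqref{eq:model}.  In particular $\nabla_X\chi=S_X\chi=0$ for $X$
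  tangent to $M_2$.  The traces \eqref{eq:traces} are $(n-m+1)\mu$ and
  $m\mu$, which gives the values of $\xi$ and $\zeta$.

  (b) Now $\nabla_XR=S_X\cdot R$.  This vanishes for $X$ tangent to $M_2$,
  so $M_2$ is locally symmetric.

  On $M_1$ we follow \cite{GMM,LS} and subtract the model curvature.  Let
  \[
    R^0_{x\alpha}y=-c\bigl(g(y,\alpha)x+g(x,\alpha)y\bigr)
  \]
  be the curvature tensor of constant $\e$-holomorphic sectional curvature
  $-2c=-4g(\chi,\chi)$, and let $R'=R-R^0$.  Then $\nabla_XR'=S_X\cdot R'$.
  By \eqref{eq:Rv} and its analogue for $v'$, the tensor $R'$ vanishes
  whenever an argument lies in $\Span\{v,v'\}$.  On $M_1$ the image of
  $S_v$ lies in this span, so $\nabla_vR'=0$.  For $x\in L_1$, the second
  Bianchi identity now gives
  \[
    0=(\nabla_vR')_{x\alpha}=(\nabla_xR')_{v\alpha}
     =-R'_{\nabla_xv,\,\alpha}=-cR'_{x\alpha}.
  \]
  Thus $R'=0$.

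  For the converse, $\wnabla$ acts on $TM_1$ as the given connection
  $\nabla-S^\chi$, and on $TM_2$ as $\nabla_X+2\e g(\chi,JX)J$.  It
  preserves $g$, $J$, $\chi$ and the splitting, and hence $S$.  It
  preserves the curvature of $M_1$ by assumption.  It preserves that of
  $M_2$ because this tensor is $\nabla$-parallel and annihilated by $J$.
  The formulas for $S_xy$ in (a) show that $S$ is twistor-free and
  non-degenerate.
\end{proof}

\begin{corollary}
  Let $S$ be a non-degenerate twistor-free homogeneous structure.  Assume
  that $\zeta=0$, or that $M$ is not locally a product, or that $S$ is of
  linear type with $\xi\ne0$.  Then $S=S^\xi$, and $M$ has constant
  $\e$-holomorphic sectional curvature $-4g(\xi,\xi)$.
\end{corollary}

\begin{proof}
  We must show that $m=n$.  This is immediate under the first two
  assumptions.  Under the third, $m\geqslant2$.  For $x\in L_2$ we then have
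  $0=S_xv=-2g(\xi,v)x$ with $g(\xi,v)\ne0$, so $L_2=0$.
\end{proof}

\begin{remark}
  The third case contains \cite[Theorem 4.2]{LS}.  Every value of $m$
  occurs.  For $m\geqslant2$ the space forms locally carry structures
  $S^\chi$ \cite{GMM}, \cite[Theorem 5.1]{LS}.  For $m=1$, restrict such a
  structure to a leaf of the totally geodesic distribution
  $\Span\{\chi,J\chi\}$.
\end{remark}

\subsection{$\e$-quaternion K\"ahler case}

In this subsection $S$ is a non-degenerate parallel structure with $B=0$.
An element $(Z,\mathsf z)$ of $\f{sp}(E)\oplus\f{sp}(H)$ lies in $\f h$ if
and only if
\begin{equation}\label{eq:inv}
  [Z,A^a_x]=A^a_{Zx}+A^{\mathsf za}_x\qquad(x\in E,\ a\in H).
\end{equation}
In that case $Z\tau_a=\tau_{\mathsf za}$.

Fix a basis $h,k$ of $H$, with $\nu\,\omega(h,k)=1$ if $\nu\ne0$.  Let
$\mathsf e,\mathsf t,\mathsf f$ be the standard basis of $\f{sp}(H)$, so
that $\mathsf ek=h$, $\mathsf fh=k$, $\mathsf th=h$ and $\mathsf tk=-k$.  We
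make $E$ into an algebra by setting
\[
  xy=A^h_xy=N_xy=\Phi_yx,\qquad [x,y]=xy-yx .
\]
Thus $N_x$ and $\Phi_x$ are left and right multiplication by $x$.  Put
$F(x,y)=[N_x,N_y]-N_{[x,y]}\in\f{sp}(E)$.  By \eqref{eq:RQ} and
\eqref{eq:F},
\begin{equation}\label{eq:Rt}
  \wR_{x\otimes h,\,y\otimes h}
  =\bigl(-F(x,y),\ \nu\,\omega(x,y)\,h\cdot h\bigr)\in\f h .
\end{equation}
The ideal $\f h_0=\f h\cap\f{sp}(E)$ acts on $E$ by derivations.  The
vectors it kills form an $\f h$-invariant subalgebra $G$, which contains
$\tau_h$ and $\tau_k$.

Suppose that $\nu\ne0$.  Then $\nu\,h\cdot h=2\mathsf e$.  Since
\eqref{eq:Rt} holds for every choice of $h$, the projection
$\f h\to\f{sp}(H)$ is onto, and by Levi's theorem it has a section.  Let
$e,t,f$ be the operators by which the lifts of
$\mathsf e,\mathsf t,\mathsf f$ act on $E$.  A \emph{weight} is an
eigenvalue of $t$.  By \eqref{eq:inv}, $e$ is a derivation, and a product
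of vectors of weights $i$ and $j$ has weight $i+j+1$.  The vector $\tau_k$
has weight $-1$, and $e\tau_k=\tau_h$.

If $\nu=0$ we put $e=0$.  In both cases \eqref{eq:Rt} gives
$F(x,y)+2\omega(x,y)e\in\f h_0$.  Hence
\begin{equation}\label{eq:Q1}
  F(x,y)p=-2\omega(x,y)\,ep\qquad(x,y\in E,\ p\in G),
\end{equation}
or equivalently
\begin{equation}\label{eq:Q2}
  \Phi_{yp}=[N_y,\Phi_p]+\Phi_p\Phi_y-2\omega(\cdot,y)\,ep .
\end{equation}
Pairing \eqref{eq:Q1} with $p$, and using $\omega(xy,z)=\omega(xz,y)$, we
get
\begin{equation}\label{eq:Q3}
  2\omega(xp,yp)-\omega([x,y]p,p)=-2\omega(x,y)\,\omega(ep,p).
\end{equation}

When $\nu\ne0$, we call $(u,v)$ an \emph{adapted pair} if $u\in G$ has
weight $-1$ and
\[
  v=eu,\qquad ev=0,\qquad \omega(v,u)=1 .
\]
Then $v\in G$.  Also $fv=u$, because $fv-u$ has weight $-1$ and is killed
by $e$.  So the map $\iota\colon H\to E$ with $\iota h=v$ and $\iota k=u$
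is $\f h$-equivariant.  Its image $E_1=\Span\{u,v\}$ and the
$\omega$-orthogonal complement $E_0=E_1^\perp$ are $\f h$-invariant, and
$E=E_1\oplus E_0$.

\begin{lemma}\label{lem:end}
  Suppose that there is an adapted pair such that
  $xy=\omega(v,y)x+\omega(x,y)v$ whenever $x$ or $y$ lies in $E_1$.  Then
  $S\in\QK_3$.
\end{lemma}

\begin{proof}
  The tensor $T^a_xy=A^a_xy-\omega(\iota a,y)x-\omega(x,y)\iota a$ is
  invariant, and $T^a_x\in\f{sp}(E)$.  For $a=h$ it vanishes when $x$ or $y$
  is in $E_1$.  The same holds for $a=k$, since
  $T^k_x=[f,T^h_x]-T^h_{fx}$.  Thus $T$ involves only $E_0$.

  The operators $N_u$ and $N_v$ vanish on $E_0$, and $[v,u]=3v$.  So
  $Z=-F(v,u)$ vanishes on $E_0$ and preserves $E_1$.  By \eqref{eq:Rt},
  $(Z,2\mathsf e)\in\f h$.  Invariance of $T$ gives
  $2T^h_x=[Z,T^k_x]-T^k_{Zx}=0$, and then $T^k=0$ as well.
\end{proof}

\begin{lemma}\label{lem:35}
  If $S\in\QK_{3+5}$, then $S\in\QK_3$.
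\end{lemma}

\begin{proof}
  Put $u=\tau_k$, $v=\tau_h$, $\phi=\omega(v,\cdot)$ and $C=C^h$.  By
  \eqref{eq:35},
  \[
    [x,y]=\phi(y)x-\phi(x)y+2\omega(x,y)v .
  \]
  It follows that
  \[
    \Cyc_{xyz}F(x,y)z=\Cyc_{xyz}[x,[y,z]]
    =-2\Cyc_{xyz}\omega(x,y)\phi(z)\,v .
  \]
  Pair this with $u$, and use $\omega(F(x,y)z,u)=\omega(F(x,y)u,z)$ and
  \eqref{eq:Q1}.  The result is
  \[
    \omega(v,u)\,\omega\wedge\phi=\omega\wedge\omega(eu,\cdot).
  \]
  The left-hand side is non-zero, because $S$ is non-degenerate and
  $n\geqslant2$.  So $\nu\ne0$, $eu=v$ and $\omega(v,u)=1$.  Hence $(u,v)$
  is an adapted pair, and $e$ annihilates $C$.

  Let $\Gamma=C(u,\cdot)\in\f{sp}(E)$, $r=\Gamma u$ and
  $\psi=\omega(\cdot,u)$.  The vector $r=uu-u$ has weight $-1$, so
  $\psi(r)=0$.  Evaluating the equation $e\cdot C=0$ on $(u,u,u)$ gives
  $\phi(r)=0$.  We have
  \[
    xu=\Gamma x+x+\psi(x)v,\qquad \omega(xu,u)=\omega(r,x)+2\psi(x).
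  \]
  Substituting in \eqref{eq:Q3} with $p=u$ yields
  \begin{multline}\label{eq:Gam}
    2\omega(\Gamma x,\Gamma y)+2\psi(x)\phi(\Gamma y)-2\psi(y)\phi(\Gamma x)\\
    =\phi(y)\omega(r,x)-\phi(x)\omega(r,y).
  \end{multline}
  For $y=u$ this reads $2\omega(\Gamma x,r)=\omega(r,x)$, that is,
  $\Gamma r=r/2$.  For $y=r$ it then reads $\omega(r,x)/2=0$.  So $r=0$ and
  $2\Gamma v=er=0$.  Thus $\Gamma$ kills $E_1$ and has image in $E_0$, and
  \eqref{eq:Gam} gives $\Gamma^2=0$.

  On $E_0$ we have $N_u=\Gamma$ and $\Phi_u=1+\Gamma$.  Equation
  \eqref{eq:Q2} with $y=p=u$ becomes $1+\Gamma=(1+\Gamma)^2$ there, so
  $\Gamma=0$.  Finally $C(v,\cdot)=[e,\Gamma]=0$, and Lemma~\ref{lem:end}
  applies.
\end{proof}

In the next three lemmas $S\in\QK_{3+4}$.  Define adjoints by
$\omega(Tx,y)=\omega(x,T^*y)$.  Then \eqref{eq:34} says
\begin{equation}\label{eq:adj}
  \omega(xy,z)=\omega(x,yz+zy),\qquad\text{that is,}\qquad
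  \Phi_y^*=\Phi_y+N_y .
\end{equation}
For $p\in G$ put $d=pp$ and $q=\omega(ep,p)$.  By \eqref{eq:adj} we have
$\omega(zp,p)=2\omega(z,d)$ and
$\omega([x,y],d)=\omega(x,(\Phi_d+\Phi_d^*)y)$.  So \eqref{eq:Q3} becomes
\begin{equation}\label{eq:Q4}
  \Phi_d+\Phi_d^*-\Phi_p^*\Phi_p=q .
\end{equation}
Equation \eqref{eq:Q2} with $y=p$ reads
$\Phi_d=\Phi_p^*\Phi_p-\Phi_pN_p-2\omega(\cdot,p)ep$.  Substituting it in
\eqref{eq:Q4} gives
\begin{equation}\label{eq:Q5}
  \Phi_d^*-\Phi_pN_p=q+2\omega(\cdot,p)\,ep .
\end{equation}
Apply \eqref{eq:Q5} first to $p$ and then to $d$, noting that
$\omega(d,p)=0$ by \eqref{eq:34}.  We obtain
\begin{equation}\label{eq:Q6}
  pd=qp,\qquad dd=qd .
\end{equation}

\begin{lemma}\label{lem:idem}
  We have $\nu\ne0$.  There is a vector $u\in G$ of weight $-1$ with $uu=u$
  and $\omega(eu,u)=1$.
\end{lemma}

\begin{proof}
  Suppose that $\nu=0$, so that $e=0$.  We use a standard trace computation
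  for left-symmetric algebras (cf.\ \cite{Hel}).  For $p\in G$ put $p_1=p$
  and $p_{j+1}=p_jp$.  By \eqref{eq:Q2},
  $\Tr(\Phi_p^i\Phi_{yp})=\Tr(\Phi_p^{i+1}\Phi_y)$ for all $i\geqslant0$.
  Consequently
  \[
    \Tr\Phi_p^j=\Tr\Phi_{p_j},\qquad \Tr\Phi_{yp}=\Tr(\Phi_p\Phi_y).
  \]
  For $d=pp$ we have $dd=0$ by \eqref{eq:Q6}.  So $\Tr\Phi_d^j=0$ for all
  $j\geqslant2$.  Hence $\Phi_d$ is nilpotent and $\Tr\Phi_{pp}=0$.

  The bilinear form $\Tr\Phi_{yp}$ on $G$ is symmetric and vanishes on the
  diagonal, so it is zero.  Therefore $\Tr\Phi_p^j=0$ for all $j\geqslant2$
  and all $p\in G$, and every such $\Phi_p$ is nilpotent.  This contradicts
  $\Tr\Phi_{\tau_k}=(2n+1)\omega(\tau_h,\tau_k)\ne0$.

  Thus $\nu\ne0$.  Take $p=\tau_k$, for which
  $q=\omega(\tau_h,\tau_k)\ne0$.  By \eqref{eq:Q6}, $u=d/q$ is a non-zero
  idempotent in $G$, and it has weight $-1$.  Applying \eqref{eq:Q6} to
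  $p=u$ gives $\omega(eu,u)=1$.
\end{proof}

\begin{remark}
  The step $\nu=0$ is related to the theorem of Boucetta, El Ouali and
  Lebzioui \cite{BEL} that flat symplectic Lie algebras are nilpotent.
  Their product satisfies \eqref{eq:34} with $F=0$.  We do not use their
  result.
\end{remark}

Fix such a $u$.  Write $v=eu$, $N=N_u$, $\Phi=\Phi_u$ and $Y=1-\Phi$.  By
\eqref{eq:adj}, $N=Y-Y^*$.

\begin{lemma}\label{lem:eig}
  The pair $(u,v)$ is adapted, with $vu=2v$, $uv=-v$ and $vv=0$.  There is
  a decomposition $E_0=E_+\oplus E_\circ\oplus E_-$ on whose summands
  $(N,\Phi)$ acts by the scalars
  \[
    (1,0),\qquad(0,1),\qquad(-1,1),
  \]
  respectively.  The spaces $E_\pm$ are isotropic, dual to each other and
  orthogonal to $E_\circ$.
\end{lemma}

\begin{proof}
  For $p=u$, equations \eqref{eq:Q4} and \eqref{eq:Q5} read
  \begin{equation}\label{eq:Y}
    Y^*Y=0,\qquad Y^2-Y-YY^*=2\omega(\cdot,u)\,v .
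  \end{equation}
  From $uu=u$ we get $Yu=0$ and $Y^*u=-u$.  Applying $e$ to $uu=u$ gives
  $\Phi^*v=v$, that is, $Y^*v=0$.  The second equation of \eqref{eq:Y},
  evaluated on $v$, gives $(Y^2-Y)v=2v$.  Evaluated on $Yv$, it gives
  \[
    Y(Y^2-Y)v=2\omega(v,Y^*u)v=-2v .
  \]
  Hence $Yv=-v$, so $vu=2v$ and $uv=-v$.  In particular $Y$ and $Y^*$
  preserve $E_1=\Span\{u,v\}$ and $E_0=E_1^\perp$.

  On $E_0$ let $Z=YY^*=Y^2-Y$.  It is self-adjoint, commutes with $Y$ and
  satisfies $ZY=0$.  So $YZ=0$ and, taking adjoints, $ZY^*=0$.  But
  $ZY^*=(Y^2-Y)Y^*=YZ-Z$, whence $Z=0$.  Thus $Y$ and $Y^*$ are projections
  on $E_0$ with $YY^*=Y^*Y=0$.  Let $E_+$ and $E_-$ be their respective
  images and $E_\circ$ their common kernel.  These spaces have the stated
  properties.

  Put $\rho=ev$.  Applying $e$ to $vu=2v$ and $uv=-v$ gives
  \[
    \rho u+vv=2\rho,\qquad vv+u\rho=-\rho .
  \]
  So $(\Phi-N)\rho=3\rho$.  The eigenvalues of $\Phi-N$ on
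  $E_+,E_\circ,E_-,\C u,\C v$ are $-1,1,2,0,3$.  Hence $\rho\in\C v$.  As
  $\rho$ has weight $3$ and $v$ has weight $1$, we conclude that $\rho=0$
  and $vv=0$.
\end{proof}

\begin{lemma}\label{lem:Psi}
  The operator $\Psi=\Phi_v$ vanishes on $E_0$.
\end{lemma}

\begin{proof}
  Since $e$ is a derivation, $\Psi=[e,\Phi]$.  So $\Psi$ preserves $E_0$ and
  $E_1$.  Equation \eqref{eq:Q2} with $y=u$ and $p=v$ gives
  \[
    (1+N)\Psi=\Psi(N-\Phi).
  \]
  On $E_+,E_\circ,E_-$ the eigenvalues of $1+N$ are $2,1,0$, and those of
  $N-\Phi$ are $1,-1,-2$.  Hence $\Psi$ maps $E_+$ to $E_\circ$ and kills
  $I=E_\circ\oplus E_-$.

  On $E_0$ the map $\Phi$ is the projection onto $I$ along $E_+$.  For
  $x,y\in E_0$, equation \eqref{eq:Q1} with $p=u$ says that
  $x(\Phi y)-y(\Phi x)-\Phi[x,y]\in E_1$.  Therefore, for $x,x'\in E_+$ and
  $z\in I$,
  \begin{equation}\label{eq:incl}
    [x,x']\in E_++E_1,\qquad xz\in I+E_1,\qquad zx\in E_++E_1 .
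  \end{equation}
  The $E_1$-component of a product is determined by
  \begin{equation}\label{eq:E1}
    \omega(xy,u)=\omega(\Phi x,y),\qquad \omega(xy,v)=\omega(\Psi x,y).
  \end{equation}

  We claim that, for $x\in E_+$ and $y\in E_\circ$,
  \begin{equation}\label{eq:prods}
    xx=0,\qquad yx=0,\qquad xy=-\omega(\Psi x,y)\,u .
  \end{equation}
  The $E_1$-components are correct by \eqref{eq:E1}.  For the
  $E_0$-components, write $(x,y,z)=\omega(xy,z)$.  This form is symmetric in
  its last two arguments and has zero cyclic sum.  Let $x'\in E_+$,
  $y'\in E_\circ$, $z'\in E_-$ and $z\in I$.  By \eqref{eq:incl},
  \[
    (z,x,x')=(z,x,y')=(x,z,z')=0,
  \]
  and $(x,x',w)=(x',x,w)$ for $w\in E_++E_\circ$.  The cyclic identity now
  gives:
  \begin{itemize}[nosep]
  \item $(y,x,z')=-(x,y,z')-(z',x,y)=0$;
  \item $(x,y,y')=-(y,x,y')-(y',x,y)=0$;
  \item $2(x,y,x')=-(y,x,x')=0$;
  \item $2(x,x,z)=-(z,x,x)=0$ and $3(x,x,x')=0$.
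  \end{itemize}
  Together with \eqref{eq:incl}, these prove \eqref{eq:prods}.

  Put $s=\omega(\Psi x,y)$.  Since $\omega(x,y)=0$, the operator $F=F(x,y)$
  lies in $\f h_0$.  It is a derivation killing $v$, so it commutes with
  $\Psi$.  By \eqref{eq:prods}, $[x,y]=-su$ and
  \[
    Fx=sx,\qquad Fy=x(yy)+sy .
  \]
  Also $x(\Psi x)=0$ by \eqref{eq:prods}, so
  $\omega(x(yy),\Psi x)=\omega(x(\Psi x),yy)=0$.  As $F\in\f{sp}(E)$,
  \[
    0=\omega(\Psi Fx,y)+\omega(\Psi x,Fy)=2s^2 .
  \]
  The form $\omega$ is non-degenerate on $E_\circ$, so $\Psi x=0$.
\end{proof}

\begin{theorem}\label{thm:Q}
  Let $M$ be an $\e$-quaternion K\"ahler manifold of dimension
  $4n\geqslant8$, and let $S$ be a non-degenerate parallel structure in
  $\QK_{3+4}$ or in $\QK_{3+5}$.  Then $S\in\QK_3$ and the scalar curvature
  is non-zero.  If $S$ is homogeneous, then $M$ has constant
  $\e$-quaternion sectional curvature $-4g(\xi,\xi)$.
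\end{theorem}

\begin{proof}
  The proofs of Lemmas~\ref{lem:35} and~\ref{lem:idem} show that $\nu\ne0$.
  By Lemma~\ref{lem:35} and Theorem~\ref{thm:LS}, it remains to prove that
  $S\in\QK_{3+4}$ implies $S\in\QK_3$.

  Consider the two maps $H\otimes H\to\mathrm{Hom}(E_0,E)$ that send
  $a\otimes b$ to $x\mapsto A^a_x\iota b$ and to $A^a_{\iota b}|_{E_0}$.
  They are equivariant under $e,t,f$.  At $h\otimes h$ their values are the
  restrictions of $\Psi$ and of $N_v=\Psi^*-\Psi$, which vanish by
  Lemma~\ref{lem:Psi}.  So both maps vanish on $S^2H$.  If $\varpi$ is the
  skew form on $H$ with $\varpi(h,k)=1$, then
  \[
    A^a_x\iota b=\varpi(a,b)\Phi x,\qquad A^a_{\iota b}x=\varpi(a,b)Nx
    \qquad(x\in E_0).
  \]

  The vector $w=v\otimes k-u\otimes h$ is invariant.  For $X=x\otimes a$
  with $x\in E_0$, the preceding formulas give
  \[
    S_Xw=-\Phi x\otimes a,\qquad S_wX=-2Nx\otimes a .
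  \]
  The element of $\f{sp}(E)$ defined by $S_w$ preserves $E_0$, hence also
  $E_1$, and commutes with $e,t,f$.  By Schur's lemma it is a trace-free
  scalar on $E_1$, so $S_ww=0$.  On $E_0$ we have $[N,\Phi]=0$ and
  $\Phi^2=\Phi$.  Therefore
  \[
    R_{Xw}w=F_{Xw}w=\bigl(-2[N,\Phi]x-\Phi^2x\bigr)\otimes a
    =-\Phi x\otimes a .
  \]
  The Jacobi operator $X\mapsto R_{Xw}w$ is self-adjoint for $g$, so
  $\Phi=\Phi^*$ on $E_0$.  It follows that $Y=Y^2=Y^*Y=0$ on $E_0$.

  We have shown that $xu=x$ and $xv=ux=vx=0$ for $x\in E_0$.  The products
  within $E_1$ are $uu=u$, $vu=2v$, $uv=-v$ and $vv=0$.  This is the
  hypothesis of Lemma~\ref{lem:end}.
\end{proof}

\section{Homogeneous models and completeness}\label{sec:models}

To test the hypotheses of Theorems~\ref{thm:K} and~\ref{thm:Q} we use
parabolic subgroups.  This is the method of \cite{CGS} and of \cite{CGO};
the latter treats the non-compact quaternion K\"ahler symmetric spaces of
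dimension eight.

Let $U$ and $U'$ be real inner product spaces, with $\dim U'=n$,
containing vectors $p_0$ and $b_0$ of square norm $1$.  Let $\f g$ be the
orthogonal Lie algebra of $U\oplus U'$, with the sign of the second form
reversed.  The decomposition
\[
  \f g=\f k\oplus\f p,\qquad \f k=\f{so}(U)\oplus\f{so}(U'),\qquad
  \f p=U\otimes U',
\]
defines a symmetric Grassmannian $\mathrm{Gr}(U,U')$.  It is
$\e$-K\"ahler if $\dim U=2$, and $\e$-quaternion K\"ahler if $U$ has
signature $(4,0)$ or $(2,2)$.

The element $w=p_0\otimes b_0$ grades $\f g$ by the eigenvalues $-1,0,1$
of $\ad w$.  The subalgebra $\f q=\f g_0+\f g_1$ meets $\f k$ in the
centralizer $\f k_0$ of $w$.  If $\varphi\colon\f p\to\f k_0$ is
$\f k_0$-equivariant, then $\{X+[w,X]+\varphi X: X\in\f p\}$ is an
invariant complement to $\f k_0$ in $\f q$.  It projects onto $\f p$, so
$\f q$ has an open orbit.  The canonical connection of this complement
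gives the homogeneous structure
\begin{equation}\label{eq:parab}
  S_X=\ad\bigl([w,X]+\varphi X\bigr)\big|_{\f p}=R_{Xw}+\ad(\varphi X)|_{\f p}.
\end{equation}

\begin{proposition}\label{prop:sharp}
  \begin{enumerate}
  \item Let $\dim U=2$ and $n\geqslant3$.  Then $\mathrm{Gr}(U,U')$ is
    neither a space form nor locally a product.  It locally admits a
    homogeneous structure with $g(\xi,\xi)\ne0$ and no trace-free
    skew-symmetric component.
  \item Let $U$ have signature $(4,0)$ or $(2,2)$, and let $n\geqslant2$.
    Then $\mathrm{Gr}(U,U')$ is not a space form.  It locally admits
    non-degenerate homogeneous structures in $\QK_{1+3+5}$, in
    $\QK_{3+4+5}$ and, if $n\ne4$, in $\QK_{1+3+4}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The holonomy algebra is $\f k$.  In both cases it is non-zero and
  smaller than the structure algebra, and in case (a) it preserves no
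  proper non-degenerate subspace.  This gives the assertions about the
  metric.

  (a) Take $\varphi=0$.  By \eqref{eq:RK}, $S_xy=R_{xw}y$ is symmetric in
  $x,y\in L$, and likewise on $L'$.  The two traces \eqref{eq:traces} are
  equal and are given by the Ricci tensor contracted with $w$.  The metric
  is Einstein with non-zero scalar curvature, so $\xi=\e\zeta$ is a
  non-zero multiple of $w$.

  (b) Write $(p\wedge p')p''=\langle p,p''\rangle p'-\langle p',p''\rangle p$
  and $\lambda=\langle b_0,\cdot\rangle$.  For $X=p\otimes b$,
  \[
    -R_{Xw}=\lambda(b)\,p_0\wedge p+\langle p_0,p\rangle\,b_0\wedge b .
  \]
  Take $\varphi X$ to be a real multiple of $\lambda(b)\,{*}(p_0\wedge p)$,
  where $*$ is the Hodge operator of $U$.

  Identify $U_\C=H\otimes H$ and $E=H\otimes U'_\C$.  After a rescaling,
  which multiplies $S$ by a constant, we have
  $\langle p_0,y\otimes a\rangle=\omega(a,y)$ and
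  \[
    p_0\wedge(y\otimes a)
    =\tfrac12\bigl((y\cdot a)\otimes1-1\otimes(y\cdot a)\bigr).
  \]
  The operator $*$ acts with opposite signs on the two terms.  So, up to a
  constant factor, \eqref{eq:parab} is
  \begin{align*}
    A^a_{y\otimes b}&=(s+\tfrac12)\lambda(b)\,(y\cdot a)\otimes1
      +\omega(a,y)\,1\otimes(b_0\wedge b),\\
    B^a_{y\otimes b}&=(s-\tfrac12)\lambda(b)\,y\cdot a ,
  \end{align*}
  where $s\in\mathbb R$ is arbitrary and $s=0$ corresponds to $\varphi=0$.
  Since $\omega(B^a_xa,a)=0$, we have $B\in\QK_1$.  Extend $b_0$ to a
  complex orthonormal basis $b_i$, and let $x=\sum y_i\otimes b_i$.  Then
  \begin{gather*}
    \omega(A^a_xx,x)=(2s+3)\sum_i\omega(a,y_i)\,\omega(y_0,y_i),\\
    (2n+1)\tau_a=(3s+n+\tfrac12)\,a\otimes b_0 .
  \end{gather*}
  Thus $S$ is non-degenerate unless $3s+n+\frac12=0$.

  For $s=0$ we have $S_X=R_{Xw}$, and \eqref{eq:RQ} shows that $A$ has the
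  form \eqref{eq:35}.  So $S\in\QK_{1+3+5}$.  For $s=\frac12$ we have $B=0$,
  so $S\in\QK_{3+4+5}$.  For $s=-\frac32$ equation \eqref{eq:34} holds, so
  $S\in\QK_{1+3+4}$; here $3s+n+\frac12=n-4$.
\end{proof}

\begin{remark}
  By (a), the summand omitted in Theorem~\ref{thm:K} cannot be allowed,
  even when the other cubic summand is removed.

  In the quaternionic case, call a class containing $\QK_3$ \emph{rigid} if
  its non-degenerate homogeneous structures occur only on space forms.  By
  Theorems~\ref{thm:LS} and~\ref{thm:Q}, the classes $\QK_{1+2+3}$,
  $\QK_{3+4}$, $\QK_{3+5}$ and their subclasses are rigid.  For $n\ne4$,
  part (b) shows that no class containing two of $\QK_1,\QK_4,\QK_5$ is
  rigid.  The only classes left undecided for $n\ne4$ are $\QK_{2+3+4}$ and
  $\QK_{2+3+5}$.
\end{remark}

We finish with the global form of the results.

\begin{theorem}
  Let $M$ be geodesically complete.
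  \begin{enumerate}
  \item If $M$ is $\e$-K\"ahler with a non-degenerate twistor-free parallel
    structure, then $\e=-1$ and $g$ is definite on $M_1$.
  \item Suppose that $M$ is $\e$-K\"ahler and simply-connected.  It admits
    a non-degenerate twistor-free homogeneous structure if and only if
    $M=\CH^m\times M_2$, where $m\geqslant1$, $M_2$ is a pseudo-K\"ahler
    symmetric space, and $\CH^m$ carries a non-zero multiple of its
    standard metric.
  \item If $M$ is $\e$-quaternion K\"ahler and simply-connected, with a
    non-degenerate homogeneous structure in $\QK_{3+4}$ or $\QK_{3+5}$,
    then up to a constant factor it is quaternionic hyperbolic space.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) Let $\gamma$ be a null geodesic tangent to the parallel distribution
  $TM_1$.  Put $\theta=g(\dot\gamma,\chi)$ and $\eta=g(\dot\gamma,J\chi)$.
  From $\nabla_X\chi=S^\chi_X\chi$ we get
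  \[
    \dot\theta=\theta^2+\e\eta^2,\qquad \dot\eta=2\theta\eta .
  \]
  If $\e=1$, start with $\dot\gamma(0)=\chi+J\chi$.  Then $\theta(0)\ne0$
  and $\dot\theta\geqslant\theta^2$.  If $\e=-1$ and $g$ is indefinite on
  $M_1$, choose $Z\in TM_1$ orthogonal to $\chi$ and $J\chi$ with
  $g(Z,Z)=-g(\chi,\chi)$, and start with $\dot\gamma(0)=\chi+Z$.  Then
  $\theta(0)\ne0$, $\eta\equiv0$ and $\dot\theta=\theta^2$.  In both cases
  $\theta$ blows up in finite positive or negative time, contradicting
  completeness.

  (b) The splitting in Theorem~\ref{thm:K} is global by \cite{Wu}, and both
  factors are complete and simply-connected.  By (a), after possibly
  changing the sign of $g$, the factor $M_1$ is positive definite.  Its
  holomorphic sectional curvature is $-4g(\chi,\chi)<0$, so it is $\CH^m$.
  The factor $M_2$ is symmetric.  The converse follows from
  Theorem~\ref{thm:K}, because $\CH^m$ carries a globally defined
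  homogeneous structure $S^\chi$ \cite{GMM}.

  (c) By Theorems~\ref{thm:Q} and~\ref{thm:LS}, the metric is definite and
  has constant quaternion sectional curvature $-4g(\xi,\xi)$.  This is
  negative once the sign of $g$ is chosen to be positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} E.~Abbena and S.~Garbiero, Almost Hermitian homogeneous
structures, \emph{Proc. Edinburgh Math. Soc.} 31 (1988), 375--395.

\bibitem{AC} D.~V. Alekseevsky and V.~Cort\'es, Classification of
pseudo-Riemannian symmetric spaces of quaternionic K\"ahler type, in
\emph{Lie groups and invariant theory}, Amer. Math. Soc. Transl. Ser.~2,
213 (2005), 33--62.

\bibitem{AS} W.~Ambrose and I.~M. Singer, On homogeneous Riemannian
manifolds, \emph{Duke Math. J.} 25 (1958), 647--669.

\bibitem{BGO} W.~Batat, P.~M. Gadea and J.~A. Oubi\~na, Homogeneous
pseudo-Riemannian structures of linear type, \emph{J. Geom. Phys.} 61
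(2011), 745--764.

\bibitem{BEL} M.~Boucetta, H.~El Ouali and H.~Lebzioui, Flat symplectic
Lie algebras, arXiv:2204.13677.

\bibitem{CC} J.~L. Carmona Jim\'enez and M.~Castrill\'on L\'opez, The
homogeneous geometries of complex hyperbolic space, arXiv:2112.05453.

\bibitem{CGO} M.~Castrill\'on L\'opez, P.~M. Gadea and J.~A. Oubi\~na,
Homogeneous quaternionic K\"ahler structures on eight-dimensional
non-compact quaternion-K\"ahler symmetric spaces, \emph{Math. Phys. Anal.
Geom.} 12 (2009), 47--74.

\bibitem{CGS} M.~Castrill\'on L\'opez, P.~M. Gadea and A.~F. Swann,
Homogeneous quaternionic K\"ahler structures and quaternionic hyperbolic
space, \emph{Transform. Groups} 11 (2006), 575--608.

\bibitem{CL} M.~Castrill\'on L\'opez and I.~Luj\'an, Homogeneous
structures of linear type on $\e$-K\"ahler and $\e$-quaternion K\"ahler
manifolds, \emph{Rev. Mat. Iberoam.} 33 (2017), 139--168.

\bibitem{EG} I.~Ernst and A.~S. Galaev, Lorentzian connections with
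parallel twistor-free torsion, arXiv:2303.13288.

\bibitem{Fin} A.~Fino, Intrinsic torsion and weak holonomy, \emph{Math. J.
Toyama Univ.} 21 (1998), 1--22.

\bibitem{GMM} P.~M. Gadea, A.~Montesinos Amilibia and J.~Mu\~noz Masqu\'e,
Characterizing the complex hyperbolic space by K\"ahler homogeneous
structures, \emph{Math. Proc. Cambridge Philos. Soc.} 128 (2000), 87--94.

\bibitem{GO} P.~M. Gadea and J.~A. Oubi\~na, Reductive homogeneous
pseudo-Riemannian manifolds, \emph{Monatsh. Math.} 124 (1997), 17--34.

\bibitem{Hel} J.~Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a
gauche, \emph{Ann. Inst. Fourier} 29 (1979), 17--35.

\bibitem{LS} I.~Luj\'an and A.~Swann, Non-degenerate homogeneous
$\e$-K\"ahler and $\e$-quaternion K\"ahler structures of linear type,
arXiv:1311.3072.

\bibitem{Mee} P.~Meessen, Homogeneous Lorentzian spaces admitting a
homogeneous structure of type $\mathcal T_1\oplus\mathcal T_3$,
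\emph{J. Geom. Phys.} 56 (2006), 754--761.

\bibitem{MP} A.~Moroianu and M.~Pilca, Metric connections with parallel
twistor-free torsion, arXiv:2012.10882.

\bibitem{Sal} S.~Salamon, Quaternionic K\"ahler manifolds, \emph{Invent.
Math.} 67 (1982), 143--171.

\bibitem{TV} F.~Tricerri and L.~Vanhecke, \emph{Homogeneous structures on
Riemannian manifolds}, London Math. Soc. Lecture Note Ser. 83, Cambridge
University Press, 1983.

\bibitem{Wu} H.~Wu, On the de Rham decomposition theorem, \emph{Illinois
J. Math.} 8 (1964), 291--311.

\end{thebibliography}

\end{document}
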